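\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,bm}
\newcommand{\sg}{\bm\sigma}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\begin{center}
{\Large\bf Transverse lepton polarization in the decays of the free muon, the $\tau$ lepton and the bound muon in SM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the $T$-odd transverse polarization that final state interaction gives to the charged lepton in nonradiative leptonic decays. For a free muon or $\tau$ the complete term of order $G_F$ is found, with exact mass dependence and to all orders in QCD. In muon decay it is proportional to $1-4\sin^2\theta_W$ and is 50--90 times smaller than the published result, which has $3+4\sin^2\theta_W$. In $\tau$ decay hadronic intermediate states dominate, and a sum rule relates the effect to the leptonic branching fraction. For a negative muon bound in an atom we find a Coulomb contribution of order $(Z\alpha)^3m_e/m_\mu$ and obtain it in closed form. In silicon it is of order $10^{-4}$, eight orders of magnitude above the weak effect.
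\end{abstract}

Muon decay probes the charged weak current in a process that involves only leptons. Its general local amplitude contains ten complex couplings $g^{\gamma}_{\xi\eta}$ \cite{FGJ}, of which the Standard Model (SM) has only $g^V_{LL}$. A relative phase between them would violate $CP$, and it can polarize the positron perpendicular to both its momentum and the muon spin \cite{KS}. The measured average of this component is \cite{Dan}
\begin{equation}
\langle P_{T2}\rangle=(-3.7\pm7.7\pm3.4)\times10^{-3}. \label{exp}
\end{equation}
An experiment ten times more sensitive has been proposed \cite{FKNS}, and models that could give a signal are discussed in \cite{FMU}. A method of measuring the same quantity in $\tau\to\mu\nu\bar\nu$ is described in \cite{BP}.

A $T$-odd correlation can also arise without $CP$ violation, from rescattering of the decay products. This background is well known in nuclear $\beta$ decay \cite{JTW} and in kaon decays \cite{kaon}. For muon decay the only calculation known to us is that of Braguta \cite{Br}. He observed that QED gives no absorptive part to the three-body amplitude, and obtained from weak rescattering the effective coupling
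\begin{equation}
\im g^S_{RR}=\frac{G_Fm_em_\mu}{12\sqrt2\,\pi}\,(3+4s_W^2),\qquad s_W^2=\sin^2\theta_W, \label{old}
\end{equation}
which he estimated as $4\times10^{-11}$.

We use the unitarity method of \cite{Br} to find the complete weak effect for any leptonic decay, Eqs.~(\ref{R}) and (\ref{weak}). This corrects (\ref{old}) and includes the hadronic states that are open in $\tau$ decay. We then consider a bound muon, for which the electromagnetic absorptive part does not vanish. The spectrum and angular asymmetry of this decay have long been studied \cite{bound,SC}, but we have found no calculation of $P_{T2}$. Our result is Eq.~(\ref{coul}).

Consider the decay $L\to\ell\nu\bar\nu$ of a lepton at rest, with mass $M$ and polarization $\mathbf P$. The daughter has mass $m$, energy $E$ and momentum $\mathbf p$, with $p=|\mathbf p|$. Neutrinos are massless. Components of vectors refer to the axes
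\[
\mathbf e_3=\mathbf p/p,\qquad \mathbf e_2=\frac{\mathbf e_3\times\mathbf P}{|\mathbf e_3\times\mathbf P|},\qquad \mathbf e_1=\mathbf e_2\times\mathbf e_3 ,
\]
so that $\mathbf P=P(\sin\theta,0,\cos\theta)$. Put $W=(M^2+m^2)/2M$, $x=E/W$ and $x_0=m/W$. In the standard notation \cite{PDG}, the polarization of $\ell^\pm$ along $\mathbf e_2$ is
\begin{equation}
P_{T2}=\frac{P\sin\theta\;F_{T2}}{F_{IS}\pm P\cos\theta\,F_{AS}}, \label{PT}
\end{equation}
where in SM
\[
F_{IS}=\tfrac16(3x-2x^2-x_0^2),\qquad
F_{AS}=\tfrac16\sqrt{x^2-x_0^2}\,\Bigl(2x-2+\sqrt{1-x_0^2}\Bigr).
\]
We calculate for $L^-$. The $CP$ transformation reverses $\mathbf p$ and preserves the spins, so a rescattering contribution to $F_{T2}$ has the opposite sign for $L^+$.

With $\gamma_\pm=(1\pm\gamma_5)/2$ and $\lambda=2\sqrt2G_F$, the weak lagrangian is
\begin{gather}
L_{eff}=-\lambda\,(J^\alpha J_\alpha^\dagger+J_N^\alpha J_{N\alpha}), \label{lagr}\\
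J^\alpha=\sum_\ell\bar\ell\gamma^\alpha\gamma_-\nu_\ell+\dots,\qquad
J_N^\alpha=\sum_\ell\Bigl[\tfrac12\bar\nu_\ell\gamma^\alpha\gamma_-\nu_\ell+\bar\ell\gamma^\alpha(s_W^2-\tfrac12\gamma_-)\ell\Bigr]+\dots,\nonumber
\end{gather}
where the dots stand for quarks. For $L^-\to\ell^-(p_\ell)\,\bar\nu_\ell(k)\,\nu_L(k')$ define
\[
j^\alpha=\bar u_\ell\gamma^\alpha\gamma_-v_\nu,\quad j_S=\bar u_\ell\gamma_-v_\nu,\quad
h^\alpha=\bar u_\nu\gamma^\alpha\gamma_-u_L,\quad h_S=\bar u_\nu\gamma_+u_L .
\]
Let $K=p_\ell+k$, $s=K^2$ and $a=m^2/s$. The Dirac equation gives
\begin{equation}
K\cdot j=m\,j_S,\qquad K\cdot h=M\,h_S. \label{eom}
\end{equation}
The tree amplitude is $\mathcal M_0=-\lambda\,j\cdot h$, and a coupling $g^S_{RR}$ would add $-\lambda g^S_{RR}\,j_Sh_S$ to it. We shall also use two-component spinors. Let $u_\mp$ and $u_{L\mp}$ be the left and right components of $u_\ell$ and $u_L$, and let $v$ and $n$ be the left components of $v_\nu$ and $u_\nu$. The Fierz identity reads
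\begin{equation}
j\cdot h=2u_-^\dagger\,(vn^\dagger-n^\dagger v)\,u_{L-}=-2\,(u_-^\dagger\sigma_2n^*)(v^T\sigma_2u_{L-}). \label{fierz}
\end{equation}

The CKM phase does not enter at one loop. Time reversal then allows only the absorptive part of the amplitude to contribute to $P_{T2}$. By unitarity this part is
\begin{equation}
\mathcal M_{abs}=\frac i2\sum_n\int d\Phi_n\,T_{fn}\,\mathcal M_0(L\to n), \label{unit}
\end{equation}
where $T_{fn}$ is the Born amplitude for $n\to\ell\bar\nu_\ell\nu_L$. As in \cite{Br}, the final state contains no photons. A real photon can rescatter on the charged lepton, as it does in radiative $\beta$ decay \cite{GH}. A measurement that accepts radiative events can therefore receive a separate contribution of order $\alpha^2$, which is not considered here.

The amplitude $T_{fn}$ contains one vertex of (\ref{lagr}), so one final particle is a spectator. There are three cases. All the integrals that we need follow from the two-body phase space $\int d\Phi_2=(1-a)/8\pi$ and the averages
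\[
\langle k^\alpha\rangle=\tfrac12(1-a)K^\alpha,\qquad
\langle k^\alpha k^\beta\rangle=\tfrac1{12}(1-a)^2(4K^\alpha K^\beta-sg^{\alpha\beta}).
\]
Summing over spins, we find
\begin{align}
\sum\int d\Phi_2\,j^{\alpha*}j^\beta&=\frac{(1-a)^2}{12\pi}\Bigl[(1+2a)K^\alpha K^\beta-\bigl(1+\tfrac a2\bigr)sg^{\alpha\beta}\Bigr],\label{int1}\\
\sum\int d\Phi_2\,j_S^*\,j^\beta&=\frac{(1-a)^2}{8\pi}\,mK^\beta. \label{int2}
\end{align}

First let the two neutrinos rescatter. After a Fierz transformation both vertices contain the current $\bar\nu_L\gamma^\alpha\gamma_-\nu_\ell$. The cut is then given by (\ref{int1}) with $a=0$ and $K\to k+k'$. Since the final neutrino current is conserved, only the $g^{\alpha\beta}$ term survives. Thus $\mathcal M_{abs}$ is an imaginary multiple of $\mathcal M_0$ and does not interfere with it.

Next let $\ell$ and $\nu_L$ rescatter. By (\ref{fierz}) they enter $\mathcal M_0$ through the Lorentz scalar $u_-^\dagger\sigma_2n^*$, so the pair has $J=0$. This requires equal helicities in the rest frame of the pair. The neutrino helicity is fixed, so there is just one such state, and the Hermitian matrix $T$ multiplies it by a real number. Again there is no interference, for any value of $m$.

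In the remaining case $\nu_L$ is the spectator. Consider first the intermediate state $\ell\bar\nu_\ell$. After a Fierz transformation the relevant terms of (\ref{lagr}) are
\[
-\lambda\bigl[g_L(\bar\ell\gamma^\alpha\gamma_-\nu_\ell)(\bar\nu_\ell\gamma_\alpha\gamma_-\ell)-2g_R(\bar\ell\gamma_-\nu_\ell)(\bar\nu_\ell\gamma_+\ell)\bigr],
\]
with
\begin{equation}
g_L=1+\bigl(s_W^2-\tfrac12\bigr),\qquad g_R=s_W^2. \label{gLR}
\end{equation}
The unit in $g_L$ comes from $W$ exchange, and the other terms come from $Z$ exchange. Hence $T_{fn}=-\lambda(g_L\,j\cdot j_n^*-2g_R\,j_Sj_{Sn}^*)$. Equations (\ref{eom}) and (\ref{unit})--(\ref{int2}) give, up to an imaginary multiple of $\mathcal M_0$,
\[
\mathcal M_{abs}=\frac{i\lambda^2mM}{24\pi}\,(1-a)^2\bigl[g_L(1+2a)-3g_R\bigr]\,j_Sh_S .
\]

For the muon there are no other states. A $\tau$ can also decay into $\nu_\tau$ and a system $n$ consisting of hadrons or of the other lepton pair, which then annihilates into $\ell\bar\nu_\ell$. With $J_n^\alpha=\langle n|J^\alpha|0\rangle$, the two factors in (\ref{unit}) are $-\lambda\,j\cdot J_n^*$ and $-\lambda\,J_n\cdot h$. Lorentz invariance defines the spin-one and spin-zero spectral functions by
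\begin{equation}
\sum\int d\Phi_n\,J_n^{\alpha*}J_n^\beta=\frac1{12\pi}\Bigl[\rho_n^{(1)}(s)\,(K^\alpha K^\beta-sg^{\alpha\beta})+\rho_n^{(0)}(s)\,K^\alpha K^\beta\Bigr]. \label{rho}
\end{equation}
As before, only the coefficient of $K^\alpha K^\beta$ matters. The sum of all cuts is therefore equivalent to the $s$-dependent coupling $g^S_{RR}=-ig_0R(s)$, where
\begin{gather}
g_0=\frac{G_FmM}{6\sqrt2\,\pi},\nonumber\\
R(s)=\Bigl(1-\frac{m^2}s\Bigr)^2\Bigl[\frac{1-4s_W^2}2+(1+2s_W^2)\frac{m^2}s\Bigr]
+\sum_{n\ne\ell\bar\nu_\ell}\bigl[\rho_n^{(1)}(s)+\rho_n^{(0)}(s)\bigr]. \label{R}
\end{gather}

The standard formula for $F_{T2}$ assumes constant couplings, so we must integrate over the neutrino momenta anew. The interference term in $|\mathcal M|^2$ is $2\lambda^2g_0R\,\im X$, where $X=j_Sh_S(j\cdot h)^*$. From (\ref{fierz}), with neutrino energies $\omega$ and $\omega'$,
\[
X=M\tr\bigl[u_-u_+^\dagger\,(\omega-\sg\cdot\mathbf k)(1-\sg\cdot\mathbf P)(\omega'+\sg\cdot\mathbf k')\bigr].
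\]
For a transverse spin direction $\bm\zeta$ one has $u_-u_+^\dagger=\frac12[m+(E-\sg\cdot\mathbf p)\,\sg\cdot\bm\zeta]$. Keep the term linear in $\bm\zeta=\mathbf e_2$ and average over the azimuth of $\mathbf k_\perp=-\mathbf k'_\perp$. This gives
\begin{align*}
\im X&=MP_1\bigl[E(\omega k_3'+\omega'k_3)-p(\omega\omega'+k_3k_3')\bigr]\\
&=\tfrac12MP_1\bigl(p_-k_+k_+'-p_+k_-k_-'\bigr),
\end{align*}
where $p_\pm=E\pm p$, $k_\pm=\omega\pm k_3$ and $k'_\pm=\omega'\pm k'_3$. The neutrino phase space is uniform in the variable $y\in[0,1]$ defined by
\[
k_+'=y(M-p_+),\qquad k_-=y(M-p_-),\qquad k_\pm+k'_\pm=M-p_\pm .
\]
In terms of this variable,
\[
s=M[E+(2y-1)p],\qquad \im X=-M(M^2-m^2)\,p\,P_1\,y(1-y).
\]
The part of $|\mathcal M_0|^2$ that is independent of both spins is $4\lambda^2M\omega\,p_\ell\cdot k'$, and its average is $4\lambda^2M^2W^2F_{IS}$. Taking the ratio, we obtain the complete weak effect for $L^\pm$:
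\begin{equation}
\boxed{\begin{aligned}
F_{T2}&=\pm\frac{g_0}6\sqrt{x^2-x_0^2}\,\sqrt{1-x_0^2}\;\bar R(x),\\
\bar R(x)&=6\int_0^1dy\,y(1-y)\,R\bigl(M[E+(2y-1)p]\bigr).
\end{aligned}} \label{weak}
\end{equation}
For constant $R$ this is the standard expression \cite{PDG} with $\im g^S_{RR}=\pm g_0R$.

For the muon the sum in (\ref{R}) is absent, and $\bar R=\frac12(1-4s_W^2)+O(m^2/xM^2)$. Thus for relativistic positrons in $\mu^+$ decay
\begin{equation}
\im g^S_{RR}=\frac{G_Fm_em_\mu}{12\sqrt2\,\pi}\,(1-4s_W^2),\qquad
P_{T2}=\frac{P\sin\theta\,\im g^S_{RR}}{3-2x+(2x-1)P\cos\theta}. \label{new}
\end{equation}

The difference from (\ref{old}) can be located exactly. The $W$ part of (\ref{gLR}) reproduces the result of \cite{Br} for its Fig.~1d, including the mass dependence. The $Z$ part reproduces the result for its Fig.~1c, again including the mass dependence, but with the opposite sign. Equation (\ref{old}) thus corresponds to $g_L=\frac32-s_W^2$, that is, to constructive $W$--$Z$ interference in $\nu_ee$ scattering. The interference is destructive in SM, as experiment confirms \cite{LSND}.

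Equation (\ref{new}) can be checked with phase shifts. For $s\gg m^2$ an antineutrino scatters on a left-handed electron with $J=1$ and on a right-handed one with $J=0$. The forward amplitudes are $2\lambda sg_L$ and $2\lambda sg_R$, so the phases are $\delta_1=\lambda sg_L/24\pi$ and $\delta_0=\lambda sg_R/8\pi$. By (\ref{eom}), the $J=0$ part of $j\cdot h$ is $(mM/s)j_Sh_S$. Hence for $\mu^-$ one has $\im g^S_{RR}=(mM/s)(\delta_0-\delta_1)=-g_0(g_L-3g_R)$, in agreement with (\ref{R}). The effect is small because the two phases coincide at $s_W^2=1/4$.

The prefactor in (\ref{new}) is $1.18\times10^{-11}$. Varying $s_W^2$ between its low-energy value $0.239$ and its value $0.231$ at the $Z$ pole, we get
\begin{equation}
\im g^S_{RR}=(5\text{--}9)\times10^{-13}. \label{num}
\end{equation}
This is a leading-order value. Electromagnetic corrections to the two phases need not share the cancellation, so they may change it appreciably.

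In $\tau$ decay the sum in (\ref{R}) is positive and dominates. The same spectral functions determine the partial widths \cite{tau}:
\[
\frac{\Gamma_n}{\Gamma_e}=2\int_0^1dz\,(1-z)^2\bigl[(1+2z)\rho^{(1)}_n+\rho^{(0)}_n\bigr],\qquad z=\frac s{M^2},
\]
where $\Gamma_e$ is the width of $\tau\to e\nu\bar\nu$. For this decay $m$ can be neglected in $\bar R$, so that $\bar R(x)=6x^{-3}\int_0^xdz\,z(x-z)R$. Now use the identity
\[
\int_z^1dx\,\tfrac23(1+2x^3)\,\frac{6z(x-z)}{x^3}=2(1-z)^2(1+2z).
\]
Since the partial widths add up to the total width, we obtain the sum rule
\begin{equation}
\int_0^1dx\,\tfrac23(1+2x^3)\,\bar R(x)=\frac1{B_e}-\frac12-2s_W^2+\Delta, \label{sum}
\end{equation}
where $B_e$ is the electronic branching fraction and
\[
\Delta=4\int_0^1dz\,z(1-z)^2\sum_{n\ne e\bar\nu_e}\rho_n^{(0)}\ge0 .
\]
The weight in (\ref{sum}) has unit integral, and the relation holds to all orders in QCD. The term $\Delta$ is suppressed by the light masses. The pion, the kaon and the muon pair together give $\Delta\approx0.02$. With $B_e=0.178$ the right side is $4.7$, and the weighted average of $g_0\bar R$ is $1.9\times10^{-9}$.

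For $\tau\to\mu\nu\bar\nu$, Eq.~(\ref{weak}) gives the polarization at every energy in terms of measured spectral functions. At $x=1$ the weight is proportional to the polynomial $(s-m^2)(M^2-s)$. The hadronic integral is then a finite-energy moment of the kind treated in \cite{tau}, with the perturbative value $3(1+\alpha_s/\pi+\dots)$. Adding the leptons gives the estimate $\bar R(1)\approx4.4$, or $g_0\bar R(1)\approx4\times10^{-7}$.

\medskip
We now turn to the bound muon. A $\mu^-$ stopped in matter decays from the $1S$ orbit of an atom. The nucleus can absorb momentum, so the electron can rescatter electromagnetically even when no photon is emitted. We take a static spinless nucleus with potential $V=-Z\alpha/r$, screened at large distances, and neglect photon loops. The orbital momentum of the muon is of order $\kappa=Z\alpha M$. We find the leading term in $Z\alpha$ for $p\sim M$ and $E\le W+O(\kappa)$. This region includes the smeared edge of the spectrum.

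The left components of the muon and electron wave functions are
\[
\Psi_-=\Bigl(1+\frac{i\sg\cdot\nabla}{2M}\Bigr)\varphi(r)\,\xi,\qquad
\psi_-^\dagger=u_-^\dagger\,e^{-i\mathbf p\cdot\mathbf r}\,U(\mathbf r).
\]
Here $\varphi=\sqrt{\kappa^3/\pi}\,e^{-\kappa r}$ and $\xi\xi^\dagger=\varrho=\frac12(1+\sg\cdot\mathbf P)$. Relativistic corrections to the muon radial functions are real and of relative order $(Z\alpha)^2$, and they do not affect the leading term. Eliminating the right component from the Dirac equation of the electron gives an equation for the matrix $U$:
\begin{equation}
2ip\,\partial_3U=\nabla^2U+U\,(V^2-2EV+i\sg\cdot\nabla V),\qquad U\to1\ \text{ as }\ r_3\to+\infty. \label{U}
\end{equation}

Let $Q=(\epsilon,\mathbf Q)$ be the momentum of the neutrino pair. Up to the binding energy, $\epsilon=M-E$. After integration over the neutrinos, the rate for transverse spin $\bm\zeta$ is proportional to $\frac12\tr[(E-\sg\cdot\mathbf p+m\,\sg\cdot\bm\zeta)H]$, where
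\begin{gather}
H=\int\frac{d^3Q}{(2\pi)^3}\,\Theta(\epsilon-|\mathbf Q|)\,(Q_\alpha Q_\beta-Q^2g_{\alpha\beta})\,\eta^\alpha\eta^{\beta\dagger}, \label{H}\\
\eta^\alpha=\int d^3r\,e^{-i(\mathbf p+\mathbf Q)\cdot\mathbf r}\,U\bar\sigma^\alpha\Psi_-,\qquad \bar\sigma^\alpha=(1,-\sg).\nonumber
\end{gather}
For a $2\times2$ matrix $Y$, let $N_{\mathbf p}(Y)$ denote $(Q_\alpha Q_\beta-Q^2g_{\alpha\beta})\bar\sigma^\alpha Y\bar\sigma^\beta$ at $\mathbf Q=-\mathbf p$. This map preserves Hermiticity. Explicitly, with $Q^2=\epsilon^2-p^2$,
\begin{equation}
\begin{aligned}
N_{\mathbf p}(1)&=3\epsilon^2-p^2-2\epsilon\,\sg\cdot\mathbf p,\\
N_{\mathbf p}(\sg\cdot\mathbf b)&=-2\epsilon\,\mathbf p\cdot\mathbf b+\sg\cdot\bigl[2(\mathbf p\cdot\mathbf b)\,\mathbf p-Q^2\mathbf b\bigr].
\end{aligned} \label{N}
\end{equation}
For a free muon $H=N_{\mathbf p}(\varrho)$. The part of the rate independent of $\bm\zeta$ is then $6MW^2(F_{IS}-P\cos\theta\,F_{AS})$, as it should be. This fixes the normalization:
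\begin{equation}
P_1F_{T2}=\frac m{12MW^2}\,\tr(\sigma_2H). \label{FH}
\end{equation}
Since $H$ is Hermitian, $F_{T2}$ vanishes whenever $H$ is a real matrix. Note that $\varrho$, $\sigma_1$ and $\sigma_3$ are real.

We first show that $H$ is real through first order in $\kappa/M$, to all orders in the Coulomb phase. At distances $r\sim1/\kappa$ the solution of (\ref{U}) is
\[
U=e^{i\chi}\Bigl(1+U_1+\frac{\sg\cdot\nabla\chi}{2E}+\dots\Bigr),\qquad
\chi=-\frac Ep\int_{r_3}^\infty dr_3'\,V,
\]
where $U_1$ is a scalar of first order in $\kappa/M$. Put $\mathbf l=\mathbf p+\mathbf Q$, which is of order $\kappa$. To leading order the step function in (\ref{H}) is $\Theta(\epsilon-p+l_3)$. There are three kinds of terms.
\begin{enumerate}
\item The leading term, the term with $U_1$ and the correction to the step function are real multiples of $N_{\mathbf p}(\varrho)$.
\item Terms linear in $\mathbf l_\perp$, $\nabla_\perp\chi$ or $\nabla_\perp\varphi$ vanish by axial symmetry.
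\item Terms linear in $l_3$, $\sigma_3\partial_3\chi$ or $i\sigma_3\partial_3\varphi$ are real matrices multiplied by $\int d^2r_\perp\int dl_3\,\Theta\,f_1f_0^*$ or by its conjugate. Here $f_0$ is the Fourier transform of $e^{i\chi}\varphi$ in $r_3$. The function $f_1$ is $l_3f_0$, or the transform of $e^{i\chi}V\varphi$, or that of $ie^{i\chi}\partial_3\varphi$. Now $V$ and $\varphi$ are even in $r_3$, while $\chi(\mathbf r)-\chi(\mathbf r_\perp,0)$ is odd. Each transform is therefore $e^{i\chi(\mathbf r_\perp,0)}$ times a real function, and $f_1f_0^*$ is real.
\end{enumerate}

Thus $F_{T2}$ starts at order $(\kappa/M)^2$. Each power of $V$ in $U$ costs a further factor $Z\alpha$, so the first Born approximation is sufficient:
\[
U=1+\int\frac{d^3q}{(2\pi)^3}\,\tilde V(q)\,\frac{2E-\sg\cdot\mathbf q}{p^2-(\mathbf p+\mathbf q)^2+i0}\,e^{-i\mathbf q\cdot\mathbf r},\qquad \tilde V=-\frac{4\pi Z\alpha}{q^2}.
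\]
The gradient expansion fails for particles that pass within $1/M$ of the nucleus, but these contribute only at higher order. The muon is found there with probability $\sim(\kappa/M)^3$, and a rescattering phase costs another $Z\alpha$. The outgoing electron scatters through a large angle with probability $\sim(Z\alpha)^2\kappa^2/M^2$. Both effects are $O((Z\alpha)^4)$ up to logarithms.

In momentum space, complex conjugation of the integrand of (\ref{H}) changes only the signs of $\sigma_2$ and of $i0$. The first change is undone by the reflection $q_2\to-q_2$, $Q_2\to-Q_2$. So the plane wave and the principal value give real matrices, and only the pole term remains:
\begin{equation}
\delta H=-\frac{iE}{2p}\int\frac{d^2q}{(2\pi)^2}\,\tilde V(q)\Bigl(1-\frac{\sg\cdot\mathbf q}{2E}\Bigr)D(\mathbf q)+\text{h.c.} \label{dH}
\end{equation}
The integral runs over the sphere $|\mathbf p+\mathbf q|=p$, on which $d^2q=\frac12dq^2d\phi$ and $q_3=-q^2/2p$. The matrix $D$ describes the interference between emission with momenta $\mathbf p+\mathbf q$ and $\mathbf p$. Let $\bar{\mathbf p}=\mathbf p+\mathbf q/2$, which is orthogonal to $\mathbf q$. From now on $\mathbf l=\bar{\mathbf p}+\mathbf Q$ and $\mathbf l^\pm=\mathbf l\pm\mathbf q/2$. Then
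\begin{gather*}
D=\int\frac{d^3l}{(2\pi)^3}\,w\;N_{\bar{\mathbf p}-\mathbf l}\Bigl[\Bigl(1-\frac{\sg\cdot\mathbf l^+}{2M}\Bigr)\varrho\Bigl(1-\frac{\sg\cdot\mathbf l^-}{2M}\Bigr)\Bigr],\\
w=\tilde\varphi(\mathbf l^+)\,\tilde\varphi(\mathbf l^-)\,\Theta(\epsilon-|\bar{\mathbf p}-\mathbf l|),\qquad
\tilde\varphi(\mathbf l)=\frac{8\sqrt\pi\,\kappa^{5/2}}{(\mathbf l^2+\kappa^2)^2}.
\end{gather*}

The sign and normalization of (\ref{dH}) can be checked on allowed $\beta$ decay. There $D$ is the constant matrix $1-A_\beta\,\sg\cdot\mathbf P$, where $A_\beta$ is the electron asymmetry. Equation (\ref{dH}) gives $\delta H=Z\alpha A_\beta\,\sg\cdot(\mathbf e_3\times\mathbf P)$. The coefficient of $\bm\zeta\cdot(\mathbf P\times\mathbf p)/E$ in the rate is then $-Z\alpha A_\beta m/p$, which is the result of \cite{JTW}.

We need the integrand of (\ref{dH}) to second order in $\mathbf q$ and $\mathbf l$. The Hermitian part of $D$ enters only through its commutator with $\sg\cdot\mathbf q$, and the anti-Hermitian part vanishes at $\mathbf q=0$. Every term therefore has an explicit factor of $\mathbf q$. In particular, the divergent Coulomb phase cancels. The weight $w$ is invariant under reflections of $\mathbf l$ along $\mathbf q$ and along $\bar{\mathbf p}\times\mathbf q$, so $\int d^3l\,w\,\mathbf l$ is $\bar{\mathbf p}$ times a function of $q^2$. It follows that the terms $q_il_j$ are of third order after the average over $\phi$. We may thus put $\mathbf l=0$ everywhere except in $w$, and obtain
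\[
D\to F(q)\Bigl(A-\frac{i}{4M}B\Bigr),\qquad F(q)=\int\frac{d^3l}{(2\pi)^3}\,w,
\]
where $A=N_{\bar{\mathbf p}}(\varrho)$ and $B=N_{\bar{\mathbf p}}\bigl(\sg\cdot(\mathbf q\times\mathbf P)\bigr)$ are Hermitian. Therefore
\begin{equation}
\delta H=\frac E{2p}\int\frac{d^2q}{(2\pi)^2}\,\tilde VF\,
\Bigl(\frac i{2E}[\sg\cdot\mathbf q,A]-\frac B{2M}+\frac{\{\sg\cdot\mathbf q,B\}}{8ME}\Bigr). \label{three}
\end{equation}

By axial symmetry, only terms proportional to $P_1$ can contribute to (\ref{FH}). Write $A=A_0+\sg\cdot\mathbf A$ and $B=B_0+\sg\cdot\mathbf B$. For these terms (\ref{N}) gives
\[
\mathbf A=\tfrac12P_1(q_1\bar{\mathbf p}-Q^2\mathbf e_1),\qquad
B_0=2\epsilon p\,q_2P_1,\qquad B_2=-P_1(p\,q_2^2+Q^2q_3).
\]
The coefficients of $\sigma_2$ in the three terms of (\ref{three}) are $-(\mathbf q\times\mathbf A)_2/E$, $-B_2/2M$ and $q_2B_0/4ME$. On averaging, $q_1^2$ and $q_2^2$ become $q^2/2$. In units of $q^2P_1/4MEp$ the three terms are then
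\[
M(p^2-Q^2),\qquad E(p^2-Q^2),\qquad \epsilon p^2 .
\]
Since $\epsilon=M-E$ and $Q^2=2M(W-E)$, their sum is $2M[p^2-(M+E)(W-E)]$. From (\ref{FH}) we get
\begin{equation}
F_{T2}=\frac{m\,I}{24MW^2}\Bigl[1-\frac{(M+E)(W-E)}{p^2}\Bigr],\qquad
I=\int\frac{d^2q}{(2\pi)^2}\,q^2\,\tilde V(q)F(q). \label{gen}
\end{equation}

The integral $I$ converges at $q\sim\kappa$. To leading order $\mathbf q$ is transverse in it, and the step function requires $l_3>-\kappa t$, where
\[
t=\frac{M-E-p}{\kappa}\simeq\frac{1-x}{Z\alpha}.
\]
Because $q^2\tilde V$ is constant, the integrals over $\mathbf l^+_\perp$ and $\mathbf l^-_\perp$ separate:
\[
I=-4\pi Z\alpha\int_{-\kappa t}^\infty\frac{dl_3}{2\pi}\Bigl[\int\frac{d^2l_\perp}{(2\pi)^2}\,\tilde\varphi\Bigr]^2=-4Z\alpha\,\kappa^2S_T(t),
\]
with
\[
S_T(t)=\frac2\pi\int_{-t}^\infty\frac{dt'}{(1+t'^2)^2}=\frac12+\frac1\pi\Bigl(\arctan t+\frac t{1+t^2}\Bigr).
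\]
The result for the bound $\mu^-$ is
\begin{equation}
\boxed{\;F_{T2}=(Z\alpha)^3\,\frac{mM}{6W^2}\Bigl[\frac{(M+E)(W-E)}{p^2}-1\Bigr]S_T(t),\;} \label{coul}
\end{equation}
with corrections of order $(Z\alpha)^4$ up to logarithms.

To leading order, the denominator of (\ref{PT}) is multiplied by
\[
S(t)=F(0)=\frac8{3\pi}\int_{-t}^\infty\frac{dt'}{(1+t'^2)^3}=S_T(t)+\frac{2t}{3\pi(1+t^2)^2}.
\]
This is the integral of the known shape function \cite{SC}. The $T$-odd term thus has a broader edge than the spectrum itself. For $m\ll E$,
\begin{equation}
P_{T2}=4(Z\alpha)^3\,\frac{m_e}{m_\mu}\;\frac{2-x-2x^2}{x^3}\;
\frac{P\sin\theta}{3-2x-(2x-1)P\cos\theta}\;\frac{S_T(t)}{S(t)}. \label{final}
\end{equation}
The last factor is close to one for $x\le1$. The polarization changes sign at $x=(\sqrt{17}-1)/4\approx0.78$ for every $Z$. At $\theta=\pi/2$, Eqs.~(\ref{new}) and (\ref{final}) give the following values of $P_{T2}/P$, where $P$ is the muon polarization at the moment of decay.
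\begin{center}
\begin{tabular}{lcc}
\hline
 & $x=1/2$ & $x=1$\\
\hline
free $\mu^+$, weak rescattering & $(2.6\text{--}4.5)\times10^{-13}$ & $(5\text{--}9)\times10^{-13}$\\
$\mu^-$ in $^{28}$Si & $8\times10^{-5}$ & $-2\times10^{-5}$\\
$\mu^-$ in $^{40}$Ca & $2.4\times10^{-4}$ & $-6\times10^{-5}$\\
\hline
\end{tabular}
\end{center}
For these nuclei the expansion parameter $\kappa/p$ is $0.1$--$0.3$, so the last two rows should be read as leading-order estimates. Radiative corrections to the Coulomb vertex need not carry the full factor $(Z\alpha)^3$, and they may compete with (\ref{coul}) for the lightest nuclei.

Weak rescattering in $\mu^+$ decay thus lies ten orders of magnitude below the accuracy of (\ref{exp}). In $\tau\to\mu\nu\bar\nu$ it is about $4\times10^{-7}$ at the end of the spectrum, and it is determined by measured spectral functions. For a stopped $\mu^-$ the SM polarization is much larger. A search for $CP$ violation with negative muons, or a comparison of the two charges, will have to subtract the Coulomb term (\ref{coul}) once its sensitivity to $P_{T2}/P$ approaches $10^{-4}$.

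\end{document}
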